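\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde{w}}
\renewcommand{\arraystretch}{1.3}

\title{Global dynamics of quintessence with boundary term couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar field with an exponential potential, coupled to a fluid through a boundary term with strength $k(\rho/V)^{\alpha/2}$, gives a two-dimensional cosmological dynamical system. Earlier studies treat the exponents $\alpha=0,\pm2$, each in its own variables, by linear stability theory and numerical trajectories. We introduce variables that are regular for every coupling function of $V/\rho$ and in which the flow has constant negative divergence. We then determine the past and the future of every solution for all $\alpha\neq0$, $k\neq0$, slopes $\lambda>0$ and equations of state $-1<w<1$. Every solution converges to a fixed point at late times. The attractors are given by the sign changes of one explicit function, and up to three can coexist. At early times, solutions converge to a fixed point unless $k>0$, $\alpha\geq2(1-w)/(1+w)$ and $\lambda\geq\sqrt6$, in which case they oscillate indefinitely. We also obtain exact criteria for eternal acceleration and for a Big Rip, and models in which matter domination is followed by de Sitter expansion for arbitrarily steep potentials.
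\end{abstract}

\tableofcontents

\section{Introduction}

For a homogeneous and isotropic universe, the gravitational field equations are ordinary differential equations, and cosmological epochs appear as fixed points in a suitable phase space~\cite{WE,review}. Linearisation describes the solutions near those points. It does not show that a given solution ever comes near one, since the solution might approach a periodic orbit or a heteroclinic cycle, or leave the region that the variables cover. For minimally coupled quintessence with an exponential potential, the fixed points were classified by Copeland, Liddle and Wands~\cite{CLW}, and the global picture was proved by Alho, Lim and Uggla~\cite{ALU}.

B\"ohmer and d'Alfonso del Sordo~\cite{BdA24} added an interaction built from the boundary term of the Einstein--Hilbert action. In the usual variables, their Friedmann constraint is
\begin{equation}
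x^2+y^2+\sigma^2-kx\,(\sigma/y)^{\alpha}=1\,. \label{eq:oldconstraint}
\end{equation}
They studied $\alpha=0$ and $\alpha=2$ by eliminating $\sigma$. In~\cite{BdA26}, following~\cite{thesis}, they treated $\alpha=-2$ with dust by eliminating $y$. That phase space is unbounded and pinches to a point at which the deceleration parameter has no limit. The restriction to special exponents is also noted in~\cite{Ashi}. To our knowledge, neither a treatment of general $\alpha$ nor a global theorem for a non-constant coupling is available.

We provide both. Section~\ref{sec:general} gives variables for an arbitrary coupling function of $V/\rho$ and shows that this ratio always has a late-time limit (Theorem~\ref{th:general}). Section~\ref{sec:compact} constructs a compact, regular phase space for all power-law couplings. Section~\ref{sec:global} contains the main results, which classify the late-time and early-time behaviour of all solutions (Theorems~\ref{th:future} and~\ref{th:past}), including the non-hyperbolic cases.

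Several ideas have precedents. Sloan~\cite{Sloan} showed that removing the overall scale from a cosmological model leaves a Hamiltonian system with friction. At zero coupling, the area form that we use reduces to the Dulac function of~\cite{ALU}. The completion of the square in the constraint was used for constant coupling in~\cite{BdA24}. Heteroclinic cycles at early times occur in other scalar field models~\cite{Foster,BC}.

\section{Interaction models -- variables for an arbitrary coupling}
\label{sec:general}

\subsection{Model and setup}

In units with $8\pi G=1$, the spatially flat field equations of~\cite{BdA24,BdA26} are
\begin{align}
3H^2&=\rho+\tfrac12\dot\phi^2+V-6fH\dot\phi\,, \label{eq:F1}\\
3H^2+2\dot H&=-\bigl(p+\tfrac12\dot\phi^2-V+2f\ddot\phi+2\dot\phi^2f_\phi\bigr)\,, \label{eq:F2}\\
0&=\ddot\phi+3H\dot\phi+V_\phi-6f(3H^2+\dot H)+18nH^2f_n\,. \label{eq:KG}
\end{align}
Here $f=f(n,\phi)$, $n\propto a^{-3}$, $\rho=n^{1+w}>0$, $p=w\rho$ and $V=V_0e^{-\lambda\phi}>0$. We assume $-1<w<1$ and $\lambda>0$; negative slopes follow from $(\phi,f)\to(-\phi,-f)$. Equation~\eqref{eq:F1} forbids $H=0$, and we take $H>0$. Differentiating Eq.~\eqref{eq:F1} and using Eq.~\eqref{eq:KG} gives $3H$ times Eq.~\eqref{eq:F2}, so the latter can be dropped. A prime denotes $\dd/\dd N$ with $N=\log a$. The deceleration parameter is $q=-1-H'/H$, and the effective equation of state is $\wt=(2q-1)/3$.

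It is convenient to define the positive constants
\begin{equation}
m=3(1+w)\,,\quad c=\tfrac32(1-w)=3-\frac m2\,,\quad \ell=\sqrt6\,\lambda\,,\quad s=\frac m\ell\,,\quad \nu=\frac cm\,.
\end{equation}
We consider couplings
\begin{equation}
f=\frac{g(u)}{2\sqrt6}\,,\qquad u=\log\frac V\rho\,,
\end{equation}
where $g$ is smooth and $|g_u|/(1+|g|)$ is bounded. The choice $g=ke^{-\alpha u/2}$ gives Eq.~\eqref{eq:oldconstraint}.

With $x=\dot\phi/(\sqrt6H)$, $y^2=V/(3H^2)$ and $\sigma^2=\rho/(3H^2)$, the constraint reads $(x-g/2)^2+y^2+\sigma^2=1+g^2/4$. We take as variables $u$ and
\begin{equation}
v=\frac{\dot\phi-6fH}{\sqrt{2\rho}}=\frac{x-g/2}{\sigma}\,.
\end{equation}
Since $y^2=e^u\sigma^2$, the constraint is solved for every $g$ by
\begin{equation}
\sigma=\sqrt{\frac{1+g^2/4}{1+e^u+v^2}}\,,\qquad x=\frac g2+\sigma v\,. \label{eq:solve}
\end{equation}
The phase space is therefore the whole $(u,v)$ plane.

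Put $\Pi=\dot\phi-6fH$. As $\dot n=-3Hn$, Eq.~\eqref{eq:KG} is equivalent to $\dot\Pi+3H\Pi=\lambda V-6H\dot\phi f_\phi$. Using $f_\phi=-\lambda g_u/(2\sqrt6)$ and $\rho'=-m\rho$, we obtain
\begin{equation}
u'=m-\ell x\,,\qquad v'=-cv+\frac{\ell}{2\sigma}\bigl(y^2+xg_u\bigr)\,. \label{eq:uv}
\end{equation}
The function
\begin{equation}
h(u,v)=\frac{gv}{2}+\sqrt{(1+g^2/4)(1+e^u+v^2)}
\end{equation}
satisfies $h_v=x$ and $h_u=(y^2+xg_u)/(2\sigma)$. Hence
\begin{equation}
u'=m-\ell h_v\,,\qquad v'=\ell h_u-cv\,. \label{eq:ham}
\end{equation}
This vector field has divergence $-c<0$, whatever the coupling. Conversely, a solution of Eq.~\eqref{eq:ham} and a value of $\rho$ at one instant determine $V=\rho e^u$ and $H=\sqrt{\rho/3}/\sigma$, and hence a solution of the field equations.

We shall also use
\begin{equation}
g=2\sinh\eta\,,\quad R=\sqrt{1+e^u}\,,\quad v=R\sinh\theta\,,\quad \zeta=\theta+\eta\,,\quad z=\frac{e^u}{1+e^u}\,,
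\end{equation}
in terms of which
\begin{equation}
\sigma=\frac{\cosh\eta}{R\cosh\theta}\,,\quad x=\frac{\sinh\zeta}{\cosh\theta}\,,\quad h=R\cosh\zeta\,,\quad
h_u=R\Bigl(\eta_u\sinh\zeta+\frac{z\cosh\eta}{2\cosh\theta}\Bigr). \label{eq:hyp}
\end{equation}
At fixed $u$, the variable $x=\sinh\eta+\cosh\eta\tanh\theta$ increases strictly with $v$, from $-e^{-\eta}$ to $e^\eta$. The identity $\cosh\eta+\sinh\theta\sinh\zeta=\cosh\theta\cosh\zeta$ turns the equation for $v$ into
\begin{equation}
\theta'=\ell\eta_ux+\frac{\ell z\cosh\zeta}{2\cosh\theta}-\Bigl(c+\frac{mz}2\Bigr)\tanh\theta\,. \label{eq:theta}
\end{equation}
Differentiating $H=\sqrt{\rho/3}\,R\cosh\theta/\cosh\eta$ then gives
\begin{equation}
q=2-\frac{2c+z(m-\ell\sinh\eta)}{2\cosh^2\theta}+\eta_u\frac{m\sinh\eta-\ell x^2}{\cosh\eta}\,. \label{eq:q}
\end{equation}

\subsection{Fixed points and stability}

The condition $u'=0$ means $x=s$. This defines the graph of a function $v(u)$ over the set
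\begin{equation}
I=\{u:\Gamma(u)>0\}\,,\qquad \Gamma=1+sg-s^2=(e^\eta-s)(s+e^{-\eta})\,.
\end{equation}
On this graph $y^2=z\Gamma$, and Eq.~\eqref{eq:uv} becomes
\begin{equation}
v'=\frac{\ell\,\Phi(u)}{2\sigma}\,,\qquad \Phi=z\Gamma+sg_u+\nu s(g-2s)\,. \label{eq:Phi}
\end{equation}
The fixed points thus correspond to the zeros of $\Phi$ in $I$. They have $\wt=w$, so we call them \emph{scaling points} and denote them by $C$.

The determinant of the Jacobian is $-\partial_v(u')$ times the derivative of $v'$ along the graph. With $h_{vv}=\sigma\Gamma/(1+g^2/4)$, we find
\begin{equation}
\operatorname{tr}=-c\,,\qquad \det=\frac{2\ell^2\,\Gamma\,\Phi_u}{4+g^2}\,. \label{eq:det}
\end{equation}
A scaling point is a sink if $\Phi_u>0$ and a saddle if $\Phi_u<0$. For the baseline model $g=0$, one has $\Phi=z(1-s^2)-2\nu s^2$. This has a zero in $I$ exactly when $\lambda^2>m$, which is the stable scaling solution of~\cite{CLW}.

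\subsection{Asymptotic behaviour}

\begin{theorem}\label{th:general}
For every coupling $g$ as above, the following hold.
\begin{enumerate}
\item[(i)] Every solution exists for all $N\in\mathbb R$.
\item[(ii)] A forward or backward half-orbit with an accumulation point in the plane converges to a scaling point. In particular, there are no periodic orbits.
\item[(iii)] As $N\to+\infty$, $u$ tends to a limit $u_\infty\in[-\infty,+\infty]$. If $u_\infty$ is finite, then either the solution converges to a scaling point, or $\Gamma(u_\infty)=0$, $v\to+\infty$, $x\to s$ and $q\to2-m\eta_u(u_\infty)$.
\end{enumerate}
\end{theorem}

Part (ii) is an instance of a general consequence of Bendixson's criterion~\cite{MM}. We include a proof.

\begin{proof}
(i) Equation~\eqref{eq:ham} gives $h'=mh_u-cvx$. From Eq.~\eqref{eq:hyp} and $\cosh\eta\leq2\cosh\zeta\cosh\theta$, we have $|h_u|\leq(|\eta_u|+1)h$, $|vx|\leq h$ and $|x|\leq h$. Since $\eta_u$ is bounded, $h$ is bounded on bounded intervals of $N$. By Eq.~\eqref{eq:ham}, so are $u$ and $v$.

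(ii) Let $X$ be an accumulation point, and suppose that it is not fixed. Choose a flow box around $X$ with a transversal through $X$. The successive crossings $X_j$ of the transversal converge monotonically to $X$. The orbit from $X_j$ to $X_{j+1}$ and the segment between these points bound a Jordan domain. By the divergence theorem, $c$ times its area equals the modulus of the flux through the segment, which tends to zero. Inside the box, however, the Jordan curve consists only of the segment and two half flow lines. The domain contains one of the two sides of the box, so its area is bounded below. This is a contradiction, and all accumulation points are fixed.

If the half-orbit did not converge to $X$, its limit set would contain a non-trivial continuum of fixed points, hence an arc of the graph $x=s$. Along this arc the eigenvalues are $0$ and $-c$, and the arc is a centre manifold. An orbit passing close enough to an inner point of the arc therefore converges, as $N\to+\infty$, to a nearby point of the arc. Our orbit passes arbitrarily close to two different such points, which is impossible.

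(iii) Suppose that $\liminf u<\limsup u$, and choose a regular value $u_0$ of $u(N)$ between them. The part of the line $u=u_0$ on which $u'>0$ is connected, because $x$ increases with $v$. The orbit crosses this part infinitely often. The orbit between two consecutive crossings and the segment joining them bound a Jordan domain. The outward flux through the segment is $-c$ times the area, so the flow enters the domain there. The orbit is then bounded in the future and converges by (ii), a contradiction.

If $u_\infty$ is finite and there is no accumulation point, then $v\to\pm\infty$, so $x\to\pm e^{\pm\eta(u_\infty)}$. The limit of $u'=m-\ell x$ must vanish. This selects the upper sign and gives $e^{\eta(u_\infty)}=s$. The limit of $q$ follows from Eq.~\eqref{eq:q}.
\end{proof}

\section{A compact phase space for power-law couplings}
\label{sec:compact}

\subsection{Variables and dynamical equations}

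From now on,
\begin{equation}
g=ke^{\beta u}\,,\qquad \beta=-\alpha/2\neq0\,,\qquad k\neq0\,,
\end{equation}
so that $\eta_u=\beta\tanh\eta$. Define $L=2\theta+\eta$ and two angles in $(0,\pi/2)$ by $\tan\chi=e^L$ and $\tan\delta=e^{-\eta}$. Then $e^{2\theta}=\tan\chi\tan\delta$, $g=2\cot2\delta$, $\eta_u=\beta\cos2\delta$, and
\begin{equation}
x=\tan(\chi-\delta)\,,\quad \tanh\theta=-\frac{\cos(\chi+\delta)}{\cos(\chi-\delta)}\,,\quad
\frac{\cosh\zeta}{\cosh\theta}=\frac{\sin(\chi+\delta)}{\cos(\chi-\delta)}\,.
\end{equation}
Introduce a time $\tau$ by $\dd N=\cos(\chi-\delta)\,\dd\tau$. Equations~\eqref{eq:uv} and~\eqref{eq:theta} give $\dd u/\dd\tau=U$ and $\dd L/\dd\tau=W$, where
\begin{align}
U&=m\cos(\chi-\delta)-\ell\sin(\chi-\delta)\,,\\
W&=\beta\cos2\delta\,\bigl[m\cos(\chi-\delta)+\ell\sin(\chi-\delta)\bigr]+(2c+mz)\cos(\chi+\delta)+\ell z\sin(\chi+\delta)\,.
\end{align}
Finally, let $T=(1+e^{-\mu u})^{-1}$ with $\mu=\frac14\min(1,|\beta|)$. Both $z$ and $\delta$ are $C^3$ functions of $T\in[0,1]$. We arrive at the $C^3$ system
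\begin{equation}
\frac{\dd T}{\dd\tau}=\mu T(1-T)\,U\,,\qquad \frac{\dd\chi}{\dd\tau}=\sin\chi\cos\chi\;W \label{eq:compact}
\end{equation}
on the rectangle $Q=[0,1]\times[0,\pi/2]$. Its interior is the $(u,v)$ plane, and its edges are invariant. By Theorem~\ref{th:general}(i), the limits $\tau\to\pm\infty$ and $N\to\pm\infty$ agree for interior orbits.

The left edge is $u=-\infty$, where $z=0$, and the right edge is $u=+\infty$, where $z=1$. On one of them $g=0$, and on the other $|g|=\infty$. We call these the \emph{weak} and the \emph{strong} edge. The weak edge is on the left for $\alpha<0$ and on the right for $\alpha>0$. Setting $\delta=\pi/4$ on the weak edge, and $\delta=0$ ($k>0$) or $\delta=\pi/2$ ($k<0$) on the strong edge, we find
\begin{align}
\text{weak edge:}\quad&x'=(1-x^2)\bigl[\tfrac12\ell z-(c+\tfrac12mz)x\bigr]\,,&&|x|\leq1\,, \label{eq:weak}\\
\text{strong edge:}\quad&x'=x\bigl[2c+(\beta+z)(m+\ell x)\bigr]\,,&&kx\geq0\,, \label{eq:strong}\\
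\text{bottom edge:}\quad&u'=m+\ell e^{-\eta}>0\,,&& \label{eq:bottom}\\
\text{top edge:}\quad&u'=m-\ell e^{\eta}\,,&&\operatorname{sgn}u'=-\operatorname{sgn}\Gamma\,. \label{eq:top}
\end{align}
The factor $\cos(\chi-\delta)$ vanishes only at the corner $Z$ of the strong edge where $|x|=\infty$. Substituting $\cosh^{-2}\theta=\sin2\chi\sin2\delta/\cos^2(\chi-\delta)$ into Eq.~\eqref{eq:q} shows that $q$ is $C^3$ on $Q\setminus\{Z\}$. It equals $2-(c+mz/2)(1-x^2)$ on the weak edge and $2+m\beta+\ell zx$ on the strong edge.

\subsection{Fixed points and stability}

The results depend on the constants
\begin{equation}
b=\beta+\nu\,,\quad d=2\nu s^2\,,\quad \epsilon=1-\frac m{\lambda^2}=1-s^2-d\,,\quad K=\nu(1+s^2)+\beta(1-s^2)\,,
\end{equation}
which satisfy $K=d+b(1-s^2)=d(1+b)+\epsilon b$. With $r=e^u$ and $M=b+(1+b)r$, Eq.~\eqref{eq:Phi} takes the two forms
\begin{equation}
\Phi=(z+b)\Gamma-K=\frac{\epsilon r-d+skr^\beta M}{1+r}\,. \label{eq:Phipower}
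\end{equation}
The numerator is a combination of four powers of $r$. It therefore has at most three positive zeros, counted with multiplicity, unless it vanishes identically. That requires $\beta=-1$, $b=\epsilon=0$ and $sk=d$, that is,
\begin{equation}
(w,\alpha,\lambda,k)=(-1/3,\;2,\;\sqrt2,\;2/\sqrt3)\,. \label{eq:exceptional}
\end{equation}
We exclude this single parameter point from the statements below and deal with it after Theorem~\ref{th:future}.

The boundary fixed points follow from Eqs.~\eqref{eq:weak}--\eqref{eq:top} and are listed in Table~\ref{tab:points}. On the vertical edges, the horizontal eigenvalue is $\mu u'$ on the left and $-\mu u'$ on the right. Point $B$ lies on the top edge at the zero $u_B$ of $\Gamma$. There
\begin{equation}
\eta_u=\beta_B:=\beta\,\frac{s^2-1}{s^2+1}\,,\qquad K=(1+s^2)(\nu-\beta_B)\,,
\end{equation}
and the vertical eigenvalue is $-L'=2(c-m\beta_B)$, which has the sign of $K$. For $\alpha<0$, the equation of state at Point $E$ is
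\begin{equation}
\wt_E=1-(\alpha+2)(1+w)-\frac{4(1-w)}{2-\alpha}\,. \label{eq:wE}
\end{equation}
At $Z$ we have $(U,W)=\ell(-\operatorname{sgn}k,\;\beta+z)$. The horizontal eigenvalue there has the sign of $k\beta$ and the vertical one has the opposite sign, so $Z$ is a hyperbolic saddle.

\begin{table}[htb]
\centering\small
\begin{tabular}{lllllll}\hline
Point&$u$&$x$&Existence&Horizontal&Vertical&$\wt$\\\hline
\multicolumn{7}{l}{$\alpha<0$}\\
$A_\pm$&$-\infty$&$\pm1$&always&$m\mp\ell$&$2c$&$1$\\
$D$&$-\infty$&$0$&always&$m$&$-c$&$w$\\
$O$&$+\infty$&$0$&always&$-m$&$6+m\beta$&$1-\alpha(1+w)$\\
$E$&$+\infty$&$-s\bigl(1+\frac{2\nu}{1+\beta}\bigr)$&$k<0$&$-\frac{2m(1+b)}{1+\beta}$&$-6-m\beta$&$\wt_E$\\\hline
\multicolumn{7}{l}{$\alpha>0$}\\
$A_\pm$&$+\infty$&$\pm1$&always&$\pm\ell-m$&$6\mp\ell$&$1$\\
$S$&$+\infty$&$\ell/6$&$\lambda^2<6$&$\lambda^2-m$&$(\lambda^2-6)/2$&$\lambda^2/3-1$\\
$O$&$-\infty$&$0$&always&$m$&$2c+m\beta$&$1-\alpha(1+w)$\\
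$E$&$-\infty$&$-s\bigl(1+\frac{2\nu}{\beta}\bigr)$&$k(2\nu+\beta)>0$&$2mb/\beta$&$-2c-m\beta$&$1-\alpha(1+w)$\\\hline
\multicolumn{7}{l}{either sign of $\alpha$}\\
$B$&$u_B$&$s$&$k(s-1)>0$&$-m\beta_B$&$2(c-m\beta_B)$&$1-2m\beta_B/3$\\\hline
\end{tabular}
\caption{Boundary fixed points other than $Z$, with eigenvalues in the time $N$. The factor $\mu$ is omitted from the horizontal eigenvalues on the vertical edges. The corners of $Q$ are $A_\pm$, $O$ and $Z$.}
\label{tab:points}
\end{table}

The words sink and source refer to asymptotic stability within $Q$, in forward and backward time respectively. Two lemmas settle the cases with a zero eigenvalue.

\begin{lemma}\label{lem:corner}
No interior orbit converges to a corner in the future. A corner is a source if the flow leaves it along both edges. Otherwise, no interior orbit converges to it in the past.
\end{lemma}

\begin{proof}
Every corner has a positive eigenvalue; for $A_+$ with $\alpha>0$, the two entries in Table~\ref{tab:points} add up to $6-m>0$. In terms of the distances $\xi_1,\xi_2$ from the two edges, the system reads $\dd\xi_i/\dd\tau=\xi_iG_i$ with Lipschitz functions $G_i$, and we may assume $G_2(0,0)>0$. Near the corner $\xi_2$ grows exponentially, which proves the first claim.

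Backwards in time, $\xi_2$ decays exponentially while the orbit stays near the corner. Hence $\dd\log\xi_1/\dd\tau$ differs from $G_1(\xi_1,0)$ by a term with a small integral. For small $\xi_1>0$, the function $G_1(\xi_1,0)$ has a fixed non-zero sign. If it is positive, nearby orbits stay nearby in the past and their limit set is the corner. If it is negative, $\log\xi_1$ is bounded below in the past as long as the orbit stays nearby.
\end{proof}

The other non-hyperbolic points are scaling points with $\Phi_u=0$, Point $B$ with $K=0$, Point $S$ with $\epsilon=0$, and Point $E$ with $b=0$. Each has $x=s$ and eigenvalues $0$ and $-c$. For the boundary points, the eigenvalue $-c$ belongs to the edge.

\begin{lemma}\label{lem:centre}
At each of these points, a centre manifold is a graph over $T$. On its part in the interior of $Q$, the sign of $u'$ is that of $-\Phi(u)$.
\end{lemma}

\begin{proof}
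Since $\partial x/\partial\chi>0$, we may use $T$ and $\xi=x-s$ as local coordinates. Then
\[
T'=-\gamma_0(T)\,\xi\,,\qquad \xi'=\gamma_1(T)+\gamma_2(T,\xi)\,\xi\,,\qquad \gamma_0=\mu\ell T(1-T)\,,
\]
with $\gamma_2$ continuous. By Eq.~\eqref{eq:Phi}, $\gamma_1$ is a positive multiple of $\Phi$ for $u\in I$. The trace shows that $\gamma_2=-c$ at the fixed point.

If $\gamma_0=0$ at the point, the vertical edge is the stable direction and the centre direction is transverse to it. If $\gamma_0>0$, the vanishing determinant gives $\dd\gamma_1/\dd T=0$, so the centre direction is tangent to $\xi=0$. At $B$, the curve $\xi=0$ is transverse to the top edge. In all cases, the centre manifold is a graph $\xi=\hat\xi(T)$ whose interior part lies over $I$, and $\gamma_0\hat\xi_T$ vanishes at the point. Invariance gives $\hat\xi=-\gamma_1/(\gamma_2+\gamma_0\hat\xi_T)$, so $\hat\xi$ has the sign of $\Phi$. The claim follows from $u'=-\ell\hat\xi$.
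\end{proof}

By the reduction principle, the flow near such a point is topologically equivalent to the product of the flow on the centre manifold and a linear contraction~\cite{Kuz}. A degenerate scaling point is therefore a sink if $\Phi$ changes sign from negative to positive, a saddle for the opposite change, and a saddle-node if the zero is double.

In Table~\ref{tab:points}, whenever $B$, $D$, $E$ or $S$ repels along its edge, the other eigenvalue is positive too. Consequently:
\begin{quote}
$(\ast)$ Each of $B$, $D$, $E$, $S$ is a sink, a source, or a saddle that emits exactly one interior orbit and receives none.
\end{quote}

\section{Global dynamics}
\label{sec:global}

\begin{lemma}\label{lem:limit}
The future or past limit set in $Q$ of an interior orbit is either one fixed point or the whole boundary $\partial Q$. The second alternative can occur only in the past, and only if
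\begin{equation}
k>0\,,\qquad \alpha\geq\alpha_*:=\frac{2(1-w)}{1+w}\,,\qquad \lambda\geq\sqrt6\,. \label{eq:osc}
\end{equation}
\end{lemma}

\begin{proof}
A limit set that meets the interior is one fixed point, by Theorem~\ref{th:general}(ii). Otherwise it is a compact, connected, invariant subset of the circle $\partial Q$. The flow restricted to a limit set of a precompact orbit is chain recurrent~\cite{Conley}. A flow on an arc is chain recurrent only if all its points are fixed, and $\partial Q$ has finitely many fixed points. So the limit set is a point or $\partial Q$. In the latter case, chain recurrence requires all non-stationary orbits in $\partial Q$ to run in the same sense.

The bottom edge runs to the right, so this sense is anticlockwise. The top edge must then run to the left, which means $\Gamma>0$ for all $u$ and forces $k>0$. Point $D$ attracts from both sides along its edge, which excludes $\alpha<0$. For $\alpha>0$ and $k>0$, the right edge runs upwards throughout exactly when $\ell\geq6$, by Eq.~\eqref{eq:weak}. The left edge runs downwards throughout exactly when $2\nu+\beta\leq0$, by Eq.~\eqref{eq:strong}. These are the conditions~\eqref{eq:osc}. Finally, $\partial Q$ is not a future limit set, by Theorem~\ref{th:general}(iii).
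\end{proof}

\subsection{Late times}

Define $\Psi=\Phi$ on $I$ and $\Psi=-1$ outside $I$. Call $u_*\in[-\infty,+\infty]$ \emph{attracting} if $\Psi<0$ immediately to its left and $\Psi>0$ immediately to its right. At $u_*=\pm\infty$, only the one meaningful condition is imposed.

For $K\neq0$, a zero of $\Phi$ satisfies $M\Gamma=K(1+r)$. The scaling points are therefore the solutions of
\begin{equation}
k=F(r):=\frac{d-\epsilon r}{sr^\beta M}\quad\text{in the interval}\quad J=\{r>0:\;KM>0,\;kK(d-\epsilon r)>0\}\,. \label{eq:F}
\end{equation}
One computes
\begin{equation}
\frac{\dd F}{\dd r}=-\frac{\Delta}{sr^{\beta+1}M^2}\,,\qquad \Delta=Kr+\beta(d-\epsilon r)M\,. \label{eq:Delta}
\end{equation}
As $\Delta$ is at most quadratic in $r$, the function $F$ has at most two turning points, and they are explicit. If there is one in $J$, we write $k_c$ for the value of $|F|$ there. If there are two, we write $k_-<k_+$ for the values. We also set $r_0=-b/(1+b)$ and $r_1=d/\epsilon$. When $n_1=d(1+b)$ and $n_2=-\epsilon b$ are both positive, we put $\Theta=(\sqrt{n_1}-\sqrt{n_2})/(\sqrt{n_1}+\sqrt{n_2})$.

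\begin{theorem}\label{th:future}
Let $-1<w<1$, $\lambda>0$ and $\alpha k\neq0$, apart from the point~\eqref{eq:exceptional}.
\begin{enumerate}
\item[(i)] As $N\to+\infty$, every solution converges to a scaling point or to one of $B$, $E$, $S$, and $\wt$ converges to its value at that point.
\item[(ii)] The sinks correspond one-to-one to the attracting points of $\Psi$. A point of $I$ gives a scaling point, $u_B$ gives $B$, and $u_*=\pm\infty$ gives the point $E$ or $S$ on that edge.
\item[(iii)] A solution that does not converge to a sink converges to a scaling saddle or saddle-node. If $\Phi$ has no double zero in $I$, at most six orbits do so. If there is also only one sink, it attracts every solution.
\item[(iv)] For $K\epsilon b\neq0$, the sinks are those in Table~\ref{tab:sinks}.
\end{enumerate}
\end{theorem}

\begin{table}[htb]
\centering\small
\begin{tabular}{rllll}\hline
&Conditions&$J$&$|F|$ at the ends&Sinks\\\hline
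\multicolumn{5}{l}{$\alpha<0$, $k>0$}\\
1&$K>0$&$\{r>0:\epsilon r<d\}$&$\infty,\;0$&$C$\\
2&$K<0$&empty&&$B$\\\hline
\multicolumn{5}{l}{$\alpha<0$, $k<0$}\\
3&$\epsilon<0$&empty&&$E$\\
4&$\epsilon>0$&$(r_1,\infty)$&$0,\;0$&$E$; also $C$ if $|k|<k_c$\\\hline
\multicolumn{5}{l}{$\alpha>0$, $k<0$}\\
5&$K>0$, $\epsilon>0$&$(r_1,\infty)$&$0,\;\infty$&$C$\\
6&$K>0$, $\epsilon<0$&empty&&$S$\\
7&$K<0$, $\epsilon>0$&$(0,r_1)$&$0,\;0$&$B$; also $C$ if $|k|<k_c$\\
8&$K<0$, $\epsilon<0$&$(0,\infty)$&$0,\;\infty$&$B$ and $S$\\\hline
\multicolumn{5}{l}{$\alpha>0$, $k>0$}\\
9&$b>0$, $\epsilon>0$&$(0,r_1)$&$0,\;0$&$E$; also $C$ if $k<k_c$\\
10&$b>0$, $\epsilon<0$&$(0,\infty)$&$0,\;\infty$&$E$ and $S$; also $C$ if\\
&&&&\quad$\alpha<2\Theta$, $k_-<k<k_+$\\
11&$b<0$, $\epsilon>0$, $K>0$&$(r_0,r_1)$&$\infty,\;0$&$C$; a second $C$ if\\
&&&&\quad$\alpha>2/\Theta$, $k_-<k<k_+$\\
12&$b<0$, $\epsilon>0$, $K<0$&$\{r>r_1:M<0\}$&$0,\;\infty$&$C$\\
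13&$-1<b<0$, $\epsilon<0$&$(r_0,\infty)$&$\infty,\;\infty$&$S$; also $C$ if $k>k_c$\\
14&$b\leq-1$, $\epsilon<0$&empty&&$S$\\\hline
\end{tabular}
\caption{All late-time attractors for $K\epsilon b\neq0$. Borderline cases are decided by Theorem~\ref{th:future}(ii).}
\label{tab:sinks}
\end{table}

\begin{proof}
(i) By Lemma~\ref{lem:limit}, the limit is one fixed point. It is not a corner, by Lemma~\ref{lem:corner}, and it is not the saddle $D$, by $(\ast)$. The function $q$ is continuous at all remaining points.

(ii) For scaling points, this follows from Eq.~\eqref{eq:det} and Lemma~\ref{lem:centre}. The lemma also covers the non-hyperbolic boundary points; for $B$, note that $K=0$ gives $\beta_B>0$, so $I$ lies to the right of $u_B$. For the other cases, we compare Eq.~\eqref{eq:Phipower} with Table~\ref{tab:points}.
\begin{itemize}
\item At $u_B$, we have $\Phi=-K$, and $I$ lies to the right exactly when $\beta_B>0$. Thus $u_B$ is attracting exactly when $K<0$, which implies $\beta_B>\nu$. This is the condition for $B$ to be a sink.
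\item Let $\alpha<0$. Near $-\infty$ we have $\Psi<0$, because $\Phi\to-d$, and $D$ is a saddle. Near $+\infty$, $\Psi$ has the sign of $k$. So $+\infty$ is attracting exactly when $k<0$, which is when $E$ exists, and $E$ is then a sink.
\item Let $\alpha>0$. At $+\infty$ we have $\Phi\to\epsilon$, and $\epsilon\geq0$ implies $\Gamma\to1-s^2>0$. So $+\infty$ is attracting exactly when $\epsilon<0$, which is when $S$ is a sink. Near $-\infty$, we have $\Psi=-1$ if $k<0$ and $\Psi\sim bsg$ if $k>0$. So $-\infty$ is attracting exactly when $k>0$ and $b>0$, which is when $E$ is a sink.
\end{itemize}

(iii) By $(\ast)$, a boundary point that receives an interior orbit is a sink. Since $\Phi$ has at most three zeros and $I$ is an interval, there are at most two scaling saddles. Each accounts for itself and two stable separatrices. At a saddle, $\Psi$ passes from positive to negative values, so there is an attracting point on each side of it. A unique sink therefore excludes saddles.

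(iv) The boundary sinks were found in (ii). Note that $K<0$ forces $s>1$ if $\alpha<0$ and $s<1$ if $\alpha>0$, so $B$ is a sink exactly when $K<0$ and $\alpha k<0$.

The intervals $J$ and the limits of $|F|$ follow from Eq.~\eqref{eq:F}. Here one uses $K=d(1+b)+\epsilon b$ and $M(r_1)=K/\epsilon$, together with the facts that $\alpha<0$ implies $b>0$, and that $\alpha>0$, $b>0$ imply $K=b+(\nu-\beta)s^2>0$. Since $(1+r)\Phi=sr^\beta M(k-F)$ and $KM>0$, a scaling point is a sink exactly when $KF$ decreases through it. It remains to locate the turning points.

In rows 4, 7, 9 and 13, the two limits agree. Then $\Delta$ changes sign an odd number of times in $J$, hence once. There is one sink and one saddle on the indicated side of $k_c$, and no scaling point on the other side.

In rows 1, 5 and 12, both terms of $\Delta$ have the sign of $K$. So $F$ is monotone and there is exactly one scaling point, a sink.

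In row 8, $K<0$ forces $b<-1$, so $|\beta|>1$. Then $\Delta\geq(|\beta|-1)\,d\,|1+b|\,r>0$, and the only scaling point is a saddle.

In rows 10 and 11, $K=n_1-n_2>0$ and
\[
\Delta=\beta db+\bigl[K-|\beta|(n_1+n_2)\bigr]r-\beta\epsilon(1+b)r^2\,.
\]
The outer coefficients have product $\beta^2n_1n_2$. They are negative in row 10 and positive in row 11. There are thus two distinct positive roots exactly when $|\beta|<\Theta$ in row 10, and exactly when $|\beta|>1/\Theta$ in row 11. At such a root $(d-\epsilon r)M=Kr/|\beta|>0$, so it lies in $J$. For $k_-<k<k_+$, the three scaling points are saddle, sink, saddle in row 10, and sink, saddle, sink in row 11. Otherwise there is no scaling sink in row 10 and exactly one in row 11.
\end{proof}

At the excluded point~\eqref{eq:exceptional}, the whole curve $x=s$ consists of fixed points and is a centre manifold at its ends $E$ and $S$. These two points then receive no interior orbit. By Lemmas~\ref{lem:corner} and~\ref{lem:limit}, every solution converges to a scaling point.

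\subsection{Early times}

\begin{theorem}\label{th:past}
Take the parameters as in Theorem~\ref{th:future}.
\begin{enumerate}
\item[(i)] Suppose that the conditions~\eqref{eq:osc} do not all hold. Then every solution converges to a fixed point as $N\to-\infty$, and all but finitely many orbits converge to a source. The sources are as follows.
\begin{itemize}
\item For $\alpha<0$: $A_-$ always; $A_+$ if $s>1$, or if $s=1$ and $k<0$; $B$ if $k<0$ and $s<1$.
\item For $\alpha>0$, $k<0$: $O$ if $\alpha\leq\alpha_*$; $E$ if $\alpha>\alpha_*$; $A_+$ if $m<\ell<6$.
\item For $\alpha>0$, $k>0$: $O$ if $\alpha<\alpha_*$; $B$ if $s>1$; $A_+$ if $m\leq\ell<6$.
\end{itemize}
\item[(ii)] Suppose that the conditions~\eqref{eq:osc} hold. Then there is exactly one scaling point, and it attracts every solution in the future. The past limit set of every other solution is the heteroclinic cycle $O\to A_-\to A_+\to Z\to O$. Let $u_j$ be the values of $u$ at the successive crossings of the half-line $\{L=0,\;u<0\}$, counted backwards in time. Then $u_j\to-\infty$ and
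\begin{equation}
\lim_{j\to\infty}\frac{u_j}{u_{j+1}}=\Bigl(1-\frac{\alpha_*}{\alpha}\Bigr)\frac{(\ell+m)(\ell-6)}{(\ell-m)(\ell+6)}\in[0,1)\,. \label{eq:ratio}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Convergence follows from Lemma~\ref{lem:limit}. By Lemmas~\ref{lem:corner} and~\ref{lem:centre} and $(\ast)$, each fixed point that is not a source emits finitely many interior orbits. The sources among the corners are obtained from Lemma~\ref{lem:corner} and the directions in Eqs.~\eqref{eq:weak}--\eqref{eq:top}. The others are read from Table~\ref{tab:points}.

(ii) Here $s<1$, $\epsilon>0$ and $b\leq-\nu$. The only boundary fixed points are the corners, and the boundary flow is anticlockwise.

If $K<0$, we are in row 12 of Table~\ref{tab:sinks}. If $K=0$, then $\Phi=(z+b)\Gamma$ and $1+b=\epsilon/(1-s^2)>0$, so $\Phi$ has one zero, at which $\Phi_u>0$. If $K>0$, then $s\leq1/(1+2\nu)$ gives
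\[
|b|<\frac{2\nu s^2}{1-s^2}\leq\frac1{2+2\nu}\,,\qquad |\beta|=|b|+\nu\leq2|b|<1<1/\Theta\,,
\]
so we are in row 11 with $F$ monotone. In each case there is one scaling point, a sink, and it attracts every solution. No other solution can converge to it in the past, and none can converge to a corner, by Lemma~\ref{lem:corner}. Lemma~\ref{lem:limit} leaves $\partial Q$ as the past limit set.

In the distant past, the orbit therefore passes in turn through the four quadrants of the $(u,L)$ plane, each of which contains one corner of $Q$. The time $\tau$ spent in a quadrant tends to infinity, while the part spent outside any fixed neighbourhood of its corner stays bounded. The mean velocity in that quadrant thus tends to the value of $(U,W)$ at the corner. Up to positive factors, these values at $O$, $A_-$, $A_+$ and $Z$ are
\[
(1,\;2\nu+\beta)\,,\qquad(\ell+m,\;\ell+6)\,,\qquad(m-\ell,\;\ell-6)\,,\qquad(-1,\;\beta)\,.
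\]
In forward time, the distance from the origin at which the orbit meets the axes is multiplied by factors tending to $|\beta|-2\nu$, $(\ell+m)/(\ell+6)$, $(\ell-6)/(\ell-m)$ and $1/|\beta|$. Their product is the limit in Eq.~\eqref{eq:ratio}. It is less than one because $m<6$.
\end{proof}

In case (ii), $V/\rho$ takes arbitrarily large and arbitrarily small values as $a\to0$, and $\wt$ has no limit. For dust, this happens exactly when $k>0$, $\alpha\geq2$ and $\lambda\geq\sqrt6$, which includes part of the $\alpha=2$ family of~\cite{BdA24}.

\subsection{Physical interpretation}

\paragraph{Eternal acceleration and Big Rip.}
Let $w\geq-1/3$, so that $m\geq2$ and $c\leq2$. By Theorem~\ref{th:future}, a solution with $\lim\wt<-1/3$ exists if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha>0$ and $\lambda^2<2$;
\item[(b)] $k(s-1)>0$ and $m\beta_B>2$;
\item[(c)] $\alpha<0$, $k<0$ and $\wt_E<-1/3$.
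\end{enumerate}
Indeed, these conditions say that $S$, $B$ or $E$, respectively, exists and is accelerating, and each of them makes that point a sink. The remaining possible limits have $\wt\geq w$; for $E$ with $\alpha>0$, this follows from $b\geq0$. Likewise, $\lim\wt<-1$ occurs exactly in case (b) with $m\beta_B>3$ and in case (c) with $\wt_E<-1$. Then $H$ grows exponentially in $N$ and $\int\dd N/H$ converges, so the solution ends in a Big Rip.

\paragraph{From matter domination to acceleration with a steep potential.}
Let $\alpha<0$ and $k<0$. If $\lambda^2\leq m$, or if $|k|>k_c$, then $\Psi<0$ everywhere and every solution converges to $E$. In particular, the unique interior orbit leaving the matter point $D$ ends at $E$. The final equation of state~\eqref{eq:wE} depends on neither $\lambda$ nor $k$. For dust it is
\begin{equation}
\wt_E=-1-\alpha-\frac4{2-\alpha}\,.
\end{equation}
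This gives acceleration for $\alpha>(2-2\sqrt{13})/3\approx-1.74$ and a Big Rip for $\alpha>1-\sqrt5\approx-1.24$. At $\alpha=1-\sqrt5$, we have $\wt_E=-1$. Since $E$ is hyperbolic, $1+q$ then decays exponentially in $N$, and $H$ tends to a positive constant.

For every slope $\lambda$ and all sufficiently negative $k$, this model therefore has a solution running from matter domination to de Sitter expansion, and all its solutions end in de Sitter expansion. Minimal coupling, in contrast, requires $\lambda^2<2$ for an accelerating attractor. Near $E$, the field climbs its potential, and the diverging term $y^2$ in the constraint is balanced by the interaction term.

\paragraph{Three attractors.}
Row 10 of Table~\ref{tab:sinks} is realised by $w=0$, $\alpha=1/2$, $\lambda=\sqrt2$ and $k=1$. In this case $sF=r^{1/4}(3+2r)/(1+5r)$, which runs from $0$ to $\infty$. It equals $25/21$ at $r=1/16$ and $5/6$ at $r=1$, so it takes the value $sk=\sqrt3/2$ three times. The sinks $E$, $C$ and $S$ coexist, with $\wt=1/2$, $0$ and $-1/3$.

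\paragraph{The model with $\alpha=-2$ and dust.}
Here $\sigma^2=(1+krx-x^2)/(1+r)$, and our points $A_\pm$, $B$, $C$, $D$, $E$ and $O$ map to the points of the same names in~\cite{BdA26}. If $x_*^2+kx_*=1$ and $kx_*>0$, then $\sigma^2=kx_*$ along the entire curve $x=x_*$. The $(x,\sigma)$ variables collapse this regular curve to the pinch point, which explains why $q$ has no limit there.

Theorem~\ref{th:future} makes the local results of~\cite{BdA26} global. Since $K=(3-s^2)/2$ and $s^2=3/(2\lambda^2)$, for $k>0$ every solution converges to $C$ if $\lambda^2>1/2$, and to $B$ if $\lambda^2\leq1/2$. For $k<0$, every solution converges to $E$ unless $\lambda^2>3$ and
\begin{equation}
|k|\leq k_c=\frac{2\sqrt6\,(\lambda^2+2)-2\sqrt{60\lambda^2-30}}{9\lambda}\,.
\end{equation}
This threshold agrees with the existence boundary in~\cite{BdA26}. For $|k|<k_c$, all solutions converge to $E$ or to the stable scaling point, except the scaling saddle and its two stable separatrices. As a further check, $k\to+\infty$ gives $g\to2s/3$, $\Gamma\to1-s^2/3$ and $\Phi_u\to s^2$ at $C$. The node--spiral transition $\det=c^2/4$ in Eq.~\eqref{eq:det} then lies at $\lambda=5/\sqrt{42}$, as reported there.

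All these limits have $\wt>-1$. This proves, for every solution, the statement in~\cite{BdA26} that the phantom phase is transient. The statement does not extend to fluids with $w>0$. For $\alpha=-2$ and $k>0$, the condition $m\beta_B>3$ shows that every solution ends in a Big Rip when
\begin{equation}
\lambda^2<\frac{3w(1+w)^2}{2(2+w)}\,.
\end{equation}
For radiation, this is $\lambda^2<8/21$.

\section{Conclusion}

The ratio $V/\rho$ and the scalar momentum, normalised by the fluid density, solve the Friedmann constraint for every coupling function of $V/\rho$. In these variables the flow contracts area at a constant rate, which excludes late-time recurrence and leaves the stability of scaling solutions to a single function of one variable.

For power-law couplings, this leads to a classification of the past and future of all solutions. The exponents $\alpha=\pm2$ turn out to be special cases of a family that also contains three coexisting attractors and globally attracting de Sitter expansion with steep potentials. The oscillatory early-time regime, already present at $\alpha=2$, is not an approach to any fixed point and so requires a global analysis.

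These results concern the spatially flat background with one fluid. We have not imposed $-1<\wt\leq1$ along trajectories, and we make no claim about the stability of inhomogeneous perturbations or about agreement with observations. Those questions, in particular at Point $E$, and the extension to several fluids or other potentials remain open.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{WE} Wainwright J, Ellis GFR (eds). 1997. \textit{Dynamical Systems in Cosmology}. Cambridge University Press.

\bibitem{review} Bahamonde S, B\"ohmer CG, Carloni S, Copeland EJ, Fang W, Tamanini N. 2018. Dynamical systems applied to cosmology: dark energy and modified gravity. \textit{Phys. Rep.} \textbf{775--777}, 1.

\bibitem{CLW} Copeland EJ, Liddle AR, Wands D. 1998. Exponential potentials and cosmological scaling solutions. \textit{Phys. Rev. D} \textbf{57}, 4686.

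\bibitem{ALU} Alho A, Lim WC, Uggla C. 2022. Cosmological global dynamical systems analysis. arXiv:2201.07596.

\bibitem{BdA24} B\"ohmer CG, d'Alfonso del Sordo A. 2024. Cosmological fluids with boundary term couplings. \textit{Gen. Relativ. Gravit.} \textbf{56}, 75. arXiv:2404.05301.

\bibitem{BdA26} B\"ohmer CG, d'Alfonso del Sordo A. 2026. The choice of variables in cosmological dynamical systems. arXiv:2605.11971.

\bibitem{thesis} d'Alfonso del Sordo A. 2025. \textit{Special Functions and Dynamical Systems in Cosmology}. Ph.D. thesis, University College London.

\bibitem{Ashi} Ashi HA, B\"ohmer CG, d'Alfonso del Sordo A, Jensko E. 2025. Cosmological dynamical systems of non-minimally coupled fluids and scalar fields. \textit{Gen. Relativ. Gravit.} \textbf{57}, 167. arXiv:2509.14440.

\bibitem{Sloan} Sloan D. 2018. Dynamical similarity. \textit{Phys. Rev. D} \textbf{97}, 123541. arXiv:1803.04472.

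\bibitem{Foster} Foster S. 1998. Scalar field cosmological models with hard potential walls. arXiv:gr-qc/9806113.

\bibitem{BC} Billyard AP, Coley AA. 2000. Interactions in scalar field cosmology. \textit{Phys. Rev. D} \textbf{61}, 083503. arXiv:astro-ph/9908224.

\bibitem{MM} McCluskey CC, Muldowney JS. 1998. Stability implications of Bendixson's criterion. \textit{SIAM Rev.} \textbf{40}, 931.

\bibitem{Kuz} Kuznetsov YA. 2004. \textit{Elements of Applied Bifurcation Theory}, 3rd ed., ch.~5. Springer, New York.

\bibitem{Conley} Conley C. 1978. \textit{Isolated Invariant Sets and the Morse Index}. CBMS Regional Conference Series in Mathematics 38. American Mathematical Society.

\end{thebibliography}
\end{document}
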